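# Zero-Temperature Ordering of the Heisenberg Spin Glass in Two Dimensions: Bounds on the Spin and Chirality Correlation Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature ordering of the Heisenberg spin glass on the square lattice with nearest-neighbor Gaussian couplings is studied by rigorous methods. We prove that the spin-glass and chiral-glass correlation lengths diverge at least as $T^{-1/2}$ and $T^{-1}$, and the susceptibilities at least as $T^{-1}$ and $T^{-2}$. Thus $\nu_{\rm SG}\ge1/2$ and $\nu_{\rm CG}\ge1$. The bounds hold in the thermodynamic limit at all sufficiently low temperatures. Both the spin and the chirality acquire long-range order as $T\to0$, which establishes the values $\eta_{\rm SG}=\eta_{\rm CG}=0$ assumed in earlier scaling analyses. The main step is a local rigidity theorem: two nearly stationary configurations with nearly equal bond energies agree locally up to a rotation or reflection, with a linear error bound. The consequences for spin-chirality decoupling are discussed.

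## 1. Introduction

Frustration makes the low-energy configurations of a Heisenberg spin glass noncoplanar. Two kinds of freezing are then possible. Spin-glass (SG) order fixes the relative directions of distant spins, while chiral-glass (CG) order fixes only the relative handedness of distant groups of spins. Kawamura proposed that the two decouple at long distances [1]. In three dimensions, large simulations have been interpreted both for and against this proposal [2,3].

In two dimensions, SG long-range order is absent at positive temperature [4], and the question becomes how order develops as $T\to0$. Kawamura and Yonehara [5] simulated the Gaussian model for sizes $L\le40$. They concluded that both sectors order at $T=0$, with $\nu_{\rm SG}=0.9\pm0.2$ and $\nu_{\rm CG}=2.1\pm0.3$, close to the domain-wall estimates of Ref. [1]. Their scaling analysis set $\eta=0$ on the assumption of a nondegenerate ground state. Their data for the larger sizes also lie above a crossover temperature $T_\times\simeq0.01J$, and they left the behavior below $T_\times$ open.

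Later work has not settled these points. For the $\pm J$ XY model, Weigel and Gingras [6] found numerically that ground states are unique up to symmetry, and that low-lying states differ by rotations and reflections of rigid domains. A recent numerical study of the $\pm J$ Heisenberg model reports an SG order parameter of $1/3$ in the classical minima [7]. Chatterjee's theorems on zero-temperature glassiness [8] concern Ising spins. The recent proofs of exponential decay in two-dimensional $O(n)$ models [9,10] concern ferromagnetic couplings and bound correlations from above. To our knowledge, neither correlation length of the Heisenberg spin glass has been proved to diverge.

In the present paper we prove power-law lower bounds on both lengths, for the model and the observables of Ref. [5]. We do not prove that CG order is absent at $T>0$, nor do we determine the exact exponents. The model and the method are described in §2, and the physical quantities in §3. The results are stated, proved and compared with the numerical estimates in §4. Section 5 is a summary.

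## 2. The model and the method

We consider unit vectors $S_u\in\mathbb R^3$ on an $L\times L$ square lattice with periodic boundary conditions and $N=L^2$ sites. The Hamiltonian is
$$
\mathcal H=-\sum_{\langle uv\rangle}J_{uv}\,S_u\cdot S_v ,
$$
where the $J_{uv}$ are independent standard Gaussian variables. Thermal and disorder averages are written $\langle\cdots\rangle$ and $[\cdots]$, and $\mathbb E=[\langle\cdots\rangle]$. Two independent replicas with the same couplings are denoted by $S$ and $S'$, and a prime marks a quantity evaluated in $S'$. Distances between sites are measured in the maximum norm.

The starting point is the standard fact that the thermal variance of a bond variable $S_u\cdot S_v$ is of order $T$ on average (see Ref. [11] for such identities). For Ising spins, the bond variables determine the configuration up to a sign. For Heisenberg spins they do not. A plaquette with four fixed bond angles can flex, and a spin can be reflected through the plane of two of its neighbors. We therefore also use the near alignment of each spin with its local field.

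We show that the two replicas are nearly congruent beside a rare row of weak bonds. This congruence spreads one diagonal at a time, with the help of small frustrated patterns that force noncoplanarity. A percolation argument then controls the accumulation of errors over long distances.

Several tools come from other settings. The operator $\Omega$ below is a stress matrix in the sense of Connelly [12]. Two-term recursions along diagonals are used in discrete unique continuation [13]. Growth from a rare seed is the mechanism of bootstrap percolation [14]. The canting of a frustrated plaquette goes back to Villain [15], and the crossing estimates are standard [16].

## 3. Physical quantities

We use the definitions of Ref. [5], writing $\kappa$ for the local chirality:
$$
\kappa_{i\mu}=S_{i+\hat e_\mu}\cdot(S_i\times S_{i-\hat e_\mu}),\qquad \mu=x,y,\qquad \bar\kappa^2=\mathbb E\,\kappa_{i\mu}^2 .
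$$
The correlation functions are
$$
C_{\rm SG}(r)=[\langle S_0\cdot S_r\rangle^2],\qquad C^{\mu\nu}(r)=[\langle\kappa_{0\mu}\kappa_{r\nu}\rangle^2].
$$
They take values in $[0,1]$. The susceptibilities and order parameters are
$$
\chi_{\rm SG}=Nq^{(2)}_{\rm s}=\sum_rC_{\rm SG}(r),\qquad
\chi_{\rm CG}=2Nq^{(2)}_{\kappa}=\frac12\sum_{r,\mu,\nu}C^{\mu\nu}(r).
$$

Let $k=2\pi/L$. For an even function $C$ with Fourier transform $\hat C$, put
$$
\xi[C]=\frac1{2\sin(\pi/L)}\sqrt{\frac{\hat C_0}{\hat C_m}-1},\qquad
\hat C_0=\hat C(0,0),\quad \hat C_m=\frac{\hat C(k,0)+\hat C(0,k)}2 ,\tag{1}
$$
with $\xi=\infty$ if $\hat C_m\le0$. Then $\xi_{\rm SG}=\xi[C_{\rm SG}]$ and $\xi^+_{\rm CG}=\xi[(C^{xy}+C^{yx})/2]$. These are the two lengths fitted in Ref. [5].

The lengths $\xi^\perp_{\rm CG}$ and $\xi^\parallel_{\rm CG}$ are given by Eq. (1) with $C=(C^{xx}+C^{yy})/2$, except that $\hat C_m$ is replaced by
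$$
\tfrac12\{\hat C^{yy}(k,0)+\hat C^{xx}(0,k)\}\quad\text{and}\quad\tfrac12\{\hat C^{xx}(k,0)+\hat C^{yy}(0,k)\},
$$
respectively. The mean of these two denominators is $\hat C_m$.

## 4. Rigorous results

**Theorem 1.** *There is $c>0$ such that, for all $0<T\le c$ and $L\ge1/c$,*
$$
\chi_{\rm SG}\ge c\min(L^2,T^{-1}),\qquad \xi_{\rm SG}\ge c\min(L,T^{-1/2}),
$$
$$
\chi_{\rm CG}\ge c\min(L^2,T^{-2}),\qquad \xi^+_{\rm CG}\ge c\min(L,T^{-1}).
$$
*The last bound also holds for $\max(\xi^\perp_{\rm CG},\xi^\parallel_{\rm CG})$.*

This follows from a stronger statement: well below these lengths, the freezing is almost complete.

**Theorem 2.** *For every $\delta>0$ there is $A<\infty$ with the following property. Let $0<T\le1$ and $L\ge A$, and let $i,j$ be sites at distance $r$. Put $X=S_i\cdot S_j$ and $Y=\kappa_{i\mu}\kappa_{j\nu}$. Then*
$$
\mathbb E|X-X'|\le\delta+A(1+r)\sqrt T,\tag{2}
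$$
$$
\mathbb E|Y-Y'|\le\delta+A(\sqrt T+rT).\tag{3}
$$

We prove Theorem 2 in parts A–E and Theorem 1 in part F.

### A. Forcing noncoplanarity

Let $Q=[-2,2]^2$, $o=(0,0)$ and $o_\pm=\pm(1,-1)$. Consider three cycles with no bond in common:

- the plaquette with opposite corners $o$ and $o_+$;
- the plaquette with opposite corners $o$ and $o_-$;
- the 16-cycle obtained from the perimeter of $Q$ by replacing the corners $\pm(2,-2)$ with $o_\pm$.

Set $J^0=-1$ on one bond of each cycle and $J^0=1$ on its other bonds. Set $J^0=0$ on the rest of the 60 bonds that meet $Q$. Call the resulting Hamiltonian $\mathcal H^0$.

The energy of such a cycle of length $2l$ is $-1/2$ times the quadratic form of the antiperiodic adjacency matrix. The top eigenspace of this matrix is spanned by $\cos(\pi j/2l)$ and $\sin(\pi j/2l)$. Hence the minimizers are exactly
$$
S_j=e\cos(\pi j/2l)+e'\sin(\pi j/2l),\qquad j=0,\dots,2l-1,
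$$
where $e,e'$ must be orthonormal for all spins to have unit length. Opposite sites thus carry orthogonal spins, and any orthonormal pair on two opposite sites extends to a minimizer.

The three cycles meet only at $o,o_+,o_-$, and each contains two of these as opposite sites. They can therefore be minimized simultaneously. It follows that $S_{o_-},S_o,S_{o_+}$ are orthonormal in every minimizer of $\mathcal H^0$. The remaining plaquette spins have the form $(\pm S_o\pm S_{o_+})/\sqrt2$ or $(\pm S_o\pm S_{o_-})/\sqrt2$, which gives $|\kappa_{ox}|=|\kappa_{oy}|=1/2$.

By compactness there is $\delta_0>0$ such that $\mathcal H^0\le\min\mathcal H^0+\delta_0$ implies
$$
|\det(S_{o_-},S_o,S_{o_+})|\ge\tfrac14,\qquad|\kappa_{ox}|\ge\tfrac14,\qquad|\kappa_{oy}|\ge\tfrac14 .\tag{4}
$$

Call a site $z$ an *anchor* if the couplings on all bonds meeting its box $z+Q$ are within $\delta_0/240$ of the translated pattern $J^0$, or of its mirror image under $x\to-x$. Each orientation has the same probability $p>0$. The *triple* of an anchor consists of the three consecutive diagonal sites corresponding to $o_-,o,o_+$. An anchor *fails* in a configuration if the corresponding inequalities (4) do not all hold.

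The actual energy of the 60 bonds differs from $\mathcal H^0$ by at most $\delta_0/4$. Fix the spins outside the box. A failing configuration then has energy at least $\delta_0/4$ above every configuration in the set $\{\mathcal H^0<\min\mathcal H^0+\delta_0/4\}$, and this set has a fixed positive volume. Thus, at every anchor,
$$
\langle\mathbf 1_{\rm fails}\rangle\le {\rm const}\cdot e^{-\delta_0/4T}\le C_0T .\tag{5}
$$

### B. The defect of two replicas

For any two configurations $S,S'$ on $\mathbb Z^2$, define
$$
D_{uv}=S'_u\cdot S'_v-S_u\cdot S_v,\qquad h_u=\sum_{v\sim u}J_{uv}S_v,\qquad\lambda_u=S_u\cdot h_u,\qquad f_u=|h_u-\lambda_uS_u| .
$$
For a finite set $V$, let $n_V$ be the number of failing anchors whose box lies in $V$. The *defect* $\varepsilon_V\ge0$ is defined by
$$
\varepsilon_V^2=\sum_{u\in V}\Big(f_u^2+f_u'^2+\sum_{v\sim u}D_{uv}^2\Big)+n_V+n_V' .
$$
It involves only the couplings on bonds that meet $V$. Spins and couplings on the torus are regarded as periodic functions on $\mathbb Z^2$.

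**Lemma 1.** *For $L\ge7$ we have $\mathbb E\,\varepsilon_V^2\le C_1|V|T$, with an absolute constant $C_1$.*

*Proof.* Let $b=S_u\cdot S_v$ be a bond variable. Gaussian integration by parts gives
$$
\mathbb ED_{uv}^2=2[\langle b^2\rangle-\langle b\rangle^2]=2T\Big[\frac{\partial\langle b\rangle}{\partial J_{uv}}\Big]=2T[J_{uv}\langle b\rangle]\le2T .
$$
Given the other spins, the cosine $t$ of the angle between $S_u$ and $h_u$ has density proportional to $e^{|h_u|t/T}$ on $[-1,1]$, and $f_u^2=|h_u|^2(1-t^2)$. Integration by parts in $t$ gives $\langle f_u^2\rangle=2T\langle\lambda_u\rangle$, so $\mathbb Ef_u^2\le8T$. Equation (5) bounds the remaining terms. ∎

We say that $U$ is *rigid in $V$*, with constant $K$, if
$$
\min_{R\in O(3)}\ \max_{u\in U}|S'_u-RS_u|\le K\varepsilon_V\qquad\text{for all }S,S'.\tag{6}
$$
This is a condition only on the couplings of the bonds meeting $V$. It is measurable, because $\varepsilon_V$ is continuous in $J$ once the set of anchors is fixed. Let $B_r=[-r,r]^2$. The central step of the paper is the following.

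**Proposition (local rigidity).** *For independent Gaussian couplings on $\mathbb Z^2$, the probability that $B_r$ is rigid in $B_{6r}$ with some finite constant tends to one as $r\to\infty$.*

### C. Spreading of congruence

In parts C and D the couplings are fixed and nonzero, and $S,S'$ are arbitrary. The set $V$ will contain all the sites and anchor boxes used, and $\mathcal E\ge\varepsilon_V$ is an error parameter. We write $O(\mathcal E)$ for a quantity bounded by $\mathcal E$ times a constant that may depend on the couplings and on the region, but not on the spins.

If an anchor in $V$ fails in either replica, then $\mathcal E\ge1$ and all the bounds we seek are trivial. We therefore assume that none fails.

Define $(\Omega\phi)_u=\lambda_u\phi_u-\sum_vJ_{uv}\phi_v$, with $\lambda_u$ computed from $S$. Then $|\lambda_u|\le\sum_v|J_{uv}|$, and
$$
|(\Omega S)_u|=f_u,\qquad|(\Omega S')_u|\le f'_u+\sum_{v\sim u}|J_{uv}||D_{uv}| .\tag{7}
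$$
Both replicas thus solve the same linear equation approximately. For any $R\in O(3)$, the difference $\psi=S'-RS$ satisfies
$$
(\Omega\psi)_u=O(\mathcal E),\tag{8}
$$
$$
S'_u\cdot\psi_v=D_{uv}-\psi_u\cdot RS_v .\tag{9}
$$
With $R$ fixed, call a site $u$ *controlled* if $\psi_u=O(\mathcal E)$.

**Lemma 2.** *Let $u_1,\dots,u_l$ be consecutive sites of a diagonal that include the triple of an anchor. If these sites and their neighbors on one side are controlled, then so are their neighbors $w_0,\dots,w_l$ on the other side.*

*Proof.* Equation (8) at $u_j$ reduces to
$$
J_{u_jw_{j-1}}\psi_{w_{j-1}}+J_{u_jw_j}\psi_{w_j}=O(\mathcal E).
$$
Hence $\psi_{w_j}=c_j\psi_{w_0}+O(\mathcal E)$, where $c_j\neq0$ depends only on $J$. Equation (9) for the bond $u_jw_j$ now gives $S'_{u_j}\cdot\psi_{w_0}=O(\mathcal E)$ for every $j$. Three of the vectors $S'_{u_j}$ have determinant at least $1/4$ in absolute value. By Cramer's rule $\psi_{w_0}=O(\mathcal E)$, and the claim follows. ∎

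This proof divides only by the couplings on the bonds from the $u_j$ to the $w_j$.

Introduce diagonal coordinates $m=y+x$ and $n=y-x$. A *tilted rectangle* $[m_1,m_2]\times[n_1,n_2]$ is the set of sites whose diagonal coordinates lie in these ranges. Suppose that such a rectangle is controlled and that $m_2>m_1$. Apply Lemma 2 to its open side $\{m=m_2,\ n_1<n<n_2\}$. If this side contains a triple, then $[m_1,m_2+1]\times[n_1,n_2]$ is controlled. The other three sides can be advanced in the same way.

### D. A seed of congruence

Fix a large integer $W$. The *wall* consists of the vertical bonds from $(x,0)$ to $(x,-1)$ with $|x|<W$. Let $\omega$ be the largest $|J|$ on the wall, and assume $\omega\le1$. Put
$$
\Lambda_r=\{|x|+|y|\le r\},\qquad\Delta=\Lambda_W\cap\{y\ge0\},\qquad V=\Lambda_{10W},
$$
$$
M=\min_{R\in O(3)}\max_{u\in B_{2W}}|S'_u-RS_u|,\qquad\mathcal E=\varepsilon_V+\omega M .
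$$

**Lemma 3.** *We have $D_{uv}=O(\mathcal E)$ for all $u,v\in\Delta$. If $\Delta$ contains the triple of an anchor, then all of $\Delta$ is controlled for a suitable $R$. The constants can be chosen independently of the wall couplings.*

*Proof.* By Eq. (7),
$$
\sum_w\Omega_{uw}D_{wv}=(\Omega S')_u\cdot S'_v-(\Omega S)_u\cdot S_v=O(\varepsilon_V).
$$
Take $v\in\Delta$ and $u=(x,y)$ with $y\ge0$ and $|x|+y<W$. If $y=0$, the term from the site below the wall is at most $2\omega M$ in absolute value, and we absorb it in $O(\mathcal E)$. All other terms involve only sites of $\Delta$.

Solve this equation for the term at $(x,y+1)$. Writing $s$ for the site $(s,0)$, induction on $y$ gives, for every $u=(x,y)\in\Delta$,
$$
D_{uv}=\sum_{s=x-y}^{x+y}a_{us}D_{sv}+O(\mathcal E).
$$
The coefficients $a_{us}$ do not depend on $v$, and they are bounded in terms of the couplings off the wall. The two extreme coefficients $a_{u,x\pm y}$ do not involve $\lambda$. Up to sign, each is a product of ratios of a horizontal coupling to a vertical coupling above the wall, and so is a nonzero constant. Since $D$ is symmetric,
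$$
D_{uv}=\sum_{s,s'}a_{us}a_{vs'}D_{ss'}+O(\mathcal E).\tag{10}
$$

We show that $D_{ss'}=O(\mathcal E)$ for $-W\le s\le s'\le W$, by induction on $l=s'-s$. For $l=0$ the entry vanishes, and for $l=1$ it is part of the defect. Let $l\ge2$.

If $l=2y$, take $u=v=(s+y,y)$. Every pair in Eq. (10) other than $(s,s')$ and $(s',s)$ has separation less than $l$. Therefore
$$
0=D_{uu}=2a_{us}a_{us'}D_{ss'}+O(\mathcal E).
$$
If $l=2y+1$, take the neighbors $u=(s+y,y)$ and $v=(s+y+1,y)$. Only the pair $(s,s')$ has separation $l$. Therefore
$$
O(\mathcal E)=D_{uv}=a_{us}a_{vs'}D_{ss'}+O(\mathcal E).
$$
In both cases only extreme coefficients multiply $D_{ss'}$, and we may divide by them. This completes the induction, and Eq. (10) gives the first claim.

Let $P$ and $P'$ be the matrices whose columns are the spins of the triple in the two replicas. Their inverses are bounded by Eq. (4). By the first claim, $F=P'P^{-1}$ satisfies $F^{\mathsf T}F=I+O(\mathcal E)$. The orthogonal factor $R$ in the polar decomposition of $F$ thus satisfies $F-R=O(\mathcal E)$, so the triple is controlled. Equation (9), with $u$ running over the triple, then controls every $v\in\Delta$. ∎

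The error in Lemma 3 still contains the unknown $M$. We remove it by spreading the congruence around the wall, so that $M$ is bounded in terms of itself.

*Proof of the Proposition.* Let $\mathcal A$ be the following event. For every integer $r\ge W$, every run of $\lfloor r/4\rfloor$ consecutive diagonal sites in $\Lambda_{9r}$ contains the triple of an anchor whose box avoids the rows $y=0$ and $y=-1$.

This event does not depend on the wall couplings. Candidate anchors six steps apart along a diagonal are independent, so
$$
\Pr(\mathcal A^c)\le{\rm const}\sum_{r\ge W}r^2(1-p)^{r/24}.
$$
Fix $W$ so large that $\Pr(\mathcal A)>0$, and suppose that $\mathcal A$ holds.

By Lemma 3, the tilted rectangle $[0,W]\times[0,W]\subset\Delta$ is controlled. We enlarge the controlled set in three stages.

1. Increase $m_2$ and $n_2$ to obtain $[0,9W]\times[0,9W]$.
2. Starting from $[0,9W]\times[2W,9W]$, decrease $m_1$ to obtain $[-9W,9W]\times[2W,9W]$.
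3. Starting from $[-9W,-2W]\times[2W,9W]$, decrease $n_1$ to obtain $[-9W,-2W]\times[-9W,9W]$.

Every side used contains a triple, by $\mathcal A$. No step divides by a wall coupling. Indeed, stage 1 stays in $y\ge0$, and stages 2 and 3 stay outside the region $|m|,|n|\le W$, which contains the wall.

A site with $x\le-2W$ has $n\ge2W$ or $m\le-2W$. The columns $x=-2W-1$ and $x=-2W$ are therefore controlled for $|y|\le7W-1$. Now solve Eq. (8) at each site for its right neighbor, which requires dividing only by a horizontal coupling. This controls the column $x=-2W+j$ for $|y|\le7W-1-j$. After $4W$ steps, all of $B_{2W}$ is controlled. Hence
$$
M\le K_0(\varepsilon_V+\omega M),
$$
where $K_0<\infty$ depends only on the couplings off the wall.

Given those couplings, the event $\omega\le\min(1,1/(2K_0))$ has positive probability. On this event $M\le2K_0\varepsilon_V$, so $B_{2W}$ is rigid in $\Lambda_{10W}$.

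Starting from $\Lambda_{2W}\subset B_{2W}$, Lemma 2 and $\mathcal A$ allow us to pass from $\Lambda_r$ to $\Lambda_{r+1}$ indefinitely. Thus the event

> $\Lambda_r$ is rigid in $\Lambda_{2r}$ for every $r\ge5W$

has positive probability. By ergodicity, its translate to some site $z$ occurs almost surely. Put $r'=2r+|z_x|+|z_y|$. For all large $r$ we have $B_r\subset z+\Lambda_{r'}$ and $z+\Lambda_{2r'}\subset B_{6r}$. So, almost surely, $B_r$ is rigid in $B_{6r}$ for all large $r$. ∎

### E. Passage to long distances

We call the points of $\ell\mathbb Z^2$ blocks. A block $z$ is *good* if $z+B_{2\ell}$ is rigid in $z+B_{12\ell}$ with constant $K$, and $z+B_\ell$ contains the box of an anchor.

Given $\rho>0$, the Proposition lets us choose first $\ell$ and then $K$ so that a block is bad with probability at most $\rho$. Neither choice depends on $T$ or $L$. Blocks at mutual distances of at least $26\ell$ are independent. For periodic couplings, the same statements hold within any window of side less than $L$.

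**Lemma 4.** *Given $\delta>0$, the following holds if $\rho$ is small enough and $L\ge100\ell$. Let $z,z'$ be blocks at distance $d\ell\le L/2+\ell$. There is an event $\mathcal G$, depending only on $J$ and of probability at least $1-\delta/2$, on which $z$ and $z'$ are joined by a nearest-neighbor path of good blocks. Moreover, for any nonnegative random variables $Z_b$,*
$$
\mathbb E\Big(\mathbf 1_{\mathcal G}\min_\gamma\sum_{b\in\gamma}Z_b\Big)\le C_2(1+d)\sup_b\mathbb EZ_b ,\tag{11}
$$
*where the minimum is over such paths. The $Z_b$ may depend on $J$ in any way.*

*Proof.* We measure lengths in units of $\ell$. Suppose first that $d\le L/(20\ell)$. Let $a_*\ge1$ be the least power of two with $a_*\ge d$. For $a=1,2,4,\dots,a_*$, place the rectangles $[-2a,2a]\times[-a,a]$ and $[-a,a]\times[-2a,2a]$ around both $z$ and $z'$. Each of them, together with the bonds on which its blocks depend, fits in the torus.

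Suppose that one of these rectangles has fewer than $a$ disjoint good crossings in its long direction. By Menger's theorem and planar duality, it is crossed in the short direction by a self-avoiding path, with diagonal steps allowed, that contains fewer than $a$ good blocks. At least $a$ of the first $2a$ blocks of this path are bad. At least $a/676$ of those lie in one residue class modulo 26 and are independent. Counting paths and subsets, we bound the probability by
$$
(4a+1)\,8^{2a}\,2^{2a}\rho^{a/676}.
$$
The sum of these bounds over $a$ tends to zero with $\rho$.

Let $\mathcal G$ be the event that every rectangle has at least $a$ disjoint good long crossings, and that the $5\times5$ squares of blocks around $z$ and $z'$ are entirely good. Its probability tends to one as $\rho\to0$, uniformly in $d$ and $L$.

On $\mathcal G$, choose in each rectangle a good crossing with the least sum of $Z_b$. This sum is at most $1/a$ times the sum over the rectangle, so it contributes at most $15a\sup_b\mathbb EZ_b$ to the expectation. Around each center, the horizontal crossing at scale $a$ meets the vertical crossings at scales $a$ and $2a$. At scale $a_*$, the horizontal crossing around $z$ meets the vertical crossing around $z'$. The chosen crossings and the two small squares therefore connect $z$ to $z'$. Summing over $a$ gives Eq. (11).

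For larger $d$, concatenate at most 13 such connections. ∎

*Proof of Theorem 2.* Fix $\rho,\ell,K$ as in Lemma 4. Write $\varepsilon_b$ for the defect of $b+B_{12\ell}$. Below, $A_1,A_2,\dots$ depend only on $\delta$. Lemma 1 gives
$$
\mathbb E\varepsilon_b^2\le A_1T,\qquad\mathbb E\varepsilon_b\le\sqrt{A_1T}.
$$

Each good block has a matrix $R_b\in O(3)$ with $|S'_u-R_bS_u|\le K\varepsilon_b$ on $b+B_{2\ell}$. For adjacent good blocks $b,b'$, both of these estimates apply to the triple of an anchor in $b+B_\ell$. Either Eq. (4) holds there or $\varepsilon_b\ge1$. In both cases
$$
\|R_b-R_{b'}\|\le A_2(\varepsilon_b+\varepsilon_{b'}).\tag{12}
$$

Choose representatives of $i,j$ in $\mathbb Z^2$ at distance $r$, and let $z,z'$ be the nearest blocks. Then $d\le r/\ell+1$. For any good path $\gamma$ from $z$ to $z'$,
$$
|X-X'|\le K\varepsilon_z+K\varepsilon_{z'}+\|R_z-R_{z'}\|\le A_3\sum_{b\in\gamma}\varepsilon_b .
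$$
Apply Eq. (11) with $Z_b=\varepsilon_b$, and use $|X-X'|\le2$ outside $\mathcal G$. This proves Eq. (2).

The chirality is sensitive only to the determinant of $R_z$:
$$
|\kappa'_{i\mu}-(\det R_z)\kappa_{i\mu}|\le3K\varepsilon_z ,
$$
and similarly at $j$. Two orthogonal matrices with opposite determinants are at operator distance 2. By Eq. (12), the determinant can therefore change along $\gamma$ only if some $\varepsilon_b\ge1/A_2$. Hence
$$
|Y-Y'|\le3K(\varepsilon_z+\varepsilon_{z'})+2A_2^2\sum_{b\in\gamma}\varepsilon_b^2 .
$$
Equation (11) with $Z_b=\varepsilon_b^2$ proves Eq. (3). ∎

The last step explains the two different exponents. Small rotations can accumulate along a path, at a rate of order $\sqrt T$ per block. A change of handedness requires a defect of order one, whose probability per block is at most of order $T$.

### F. Susceptibilities and correlation lengths

*Proof of Theorem 1.* The replicas are independent given $J$, and $|X|,|Y|\le1$. Therefore
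$$
C_{\rm SG}(j-i)\ge\mathbb EX^2-\mathbb E|X-X'|,\qquad C^{\mu\nu}(j-i)\ge\mathbb EY^2-\mathbb E|Y-Y'| .\tag{13}
$$

For any set $B$ of sites, the $3\times3$ symmetric matrix $\sum_{i\in B}S_iS_i^{\mathsf T}$ has trace $|B|$. The trace of its square is $\sum_{i,j\in B}(S_i\cdot S_j)^2$, which is thus at least $|B|^2/3$. If $B$ is a square of $l\times l$ sites with $l\le L$, Eqs. (2) and (13) give
$$
\frac1{|B|^2}\sum_{i,j\in B}C_{\rm SG}(j-i)\ge\frac13-\delta-Al\sqrt T .\tag{14}
$$
The left side is at most $\chi_{\rm SG}/l^2$. Taking $\delta=1/12$ and $l=\min\big(L,\lfloor(12A\sqrt T)^{-1}\rfloor\big)$, we obtain $\chi_{\rm SG}\ge l^2/6$, as required.

Two sites at distance at least 6 are both anchors with probability at least $p^2$. For such sites, Eqs. (4) and (5) give $\mathbb EY^2\ge2^{-9}p^2$ when $T$ is small. Take $\delta=2^{-11}p^2$ in Eq. (3). Then there is $c_1>0$ such that, for small $T$ and large $L$,
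$$
C^{\mu\nu}(r)\ge2^{-10}p^2\qquad\text{whenever }6\le|r|\le c_1/T .\tag{15}
$$
So each sum $\sum_rC^{\mu\nu}(r)$ is at least a constant times $\min(L^2,T^{-2})$. This proves the bound on $\chi_{\rm CG}$.

For the lengths, let $C$ be any even function with $0\le C\le1$ and $\hat C_0=\chi\ge8$. Write $r=(x,y)$ with $|x|,|y|\le L/2$. At most $\chi/2$ sites lie within distance $\sqrt{\chi/32}$ of the origin, so
$$
\sum_r(x^2+y^2)C(r)\ge\chi^2/64 .
$$
Since $1-\cos kx\ge8x^2/L^2$, it follows that $\hat C_0-\hat C_m\ge\chi^2/(16L^2)$. Using $\hat C_m\le\chi$ and $\sin(\pi/L)\le\pi/L$, we obtain
$$
\xi[C]\ge\frac{\sqrt\chi}{8\pi}.\tag{16}
$$
This gives the bounds on $\xi_{\rm SG}$ and $\xi_{\rm CG}^+$. One of the denominators defining $\xi^\perp_{\rm CG}$ and $\xi^\parallel_{\rm CG}$ is at most their mean $\hat C_m$, so the larger of these two lengths also obeys Eq. (16). ∎

**Corollary.** *Let $L\to\infty$ and $T\to0$. If $L^2T\to0$, then $\liminf q_{\rm s}^{(2)}\ge1/3$. If $LT\to0$, then $\liminf q_\kappa^{(2)}/\bar\kappa^4\ge1$.*

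*Proof.* The first claim is Eq. (14) with $l=L$, since $\delta$ is arbitrary. For the second, average Eq. (13) over $i,j,\mu,\nu$ and use Eq. (3):
$$
q_\kappa^{(2)}\ge\mathbb E\Big(\frac1{2N}\sum_{i,\mu}\kappa_{i\mu}^2\Big)^2-o(1)\ge\bar\kappa^4-o(1).
$$
Equations (4) and (5) give $\bar\kappa^2\ge p/32$ for small $T$, so we may divide by $\bar\kappa^4$. ∎

### G. Comparison with the numerical estimates

Equations (14) and (15) are uniform in $L$, so we may also take $L\to\infty$ first and $T\to0$ afterwards. Every limiting SG correlation function then has an average of at least $1/3$ over the pairs in any square. Every limiting CG correlation function stays above a positive constant at all distances $|r|\ge6$. Both sectors thus have long-range order in the zero-temperature limit. In particular $\eta_{\rm SG}=\eta_{\rm CG}=0$, with no assumption about ground-state degeneracy.

If the infinite-volume quantities follow power laws $\xi\sim T^{-\nu}$ and $\chi\sim T^{-\gamma}$, Theorem 1 constrains the exponents as follows.

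| Exponent | Present bound, $T\to0$ | Estimate of Ref. [5], $T\gtrsim T_\times$ |
|---|---|---|
| $\nu_{\rm SG}$ | $\ge1/2$ | $0.9\pm0.2$ |
| $\nu_{\rm CG}$ | $\ge1$ | $2.1\pm0.3$ |
| $\gamma_{\rm SG}$ | $\ge1$ | $\simeq1.8$ |
| $\gamma_{\rm CG}$ | $\ge2$ | $\simeq4.0$ |

Reference [5] left open the possibility that the two correlation-length exponents become equal below $T_\times$. In that case their common value must be at least one. Equivalently, any asymptotic value $\nu_{\rm SG}<1$ implies spin-chirality decoupling, without a measurement of the chiral exponent. The central estimate $0.9$ lies in this range, although its error bar includes one.

## 5. Summary

We have proved that the two-dimensional Gaussian Heisenberg spin glass develops both spin and chiral long-range order as $T\to0$. The correlation lengths grow at least as $T^{-1/2}$ and $T^{-1}$ until they reach a scale of order the system size. The proof rests on a local rigidity theorem, which turns the freezing of bond energies into the freezing of the spin configuration up to a slowly varying element of $O(3)$.

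The constants depend on rare patterns of couplings and are very small, so the bounds concern the asymptotic regime rather than the sizes simulated so far. It remains open to prove power-law upper bounds, the absence of CG order at positive temperature, and the strict inequality $\nu_{\rm CG}>\nu_{\rm SG}$.

## References

[1] H. Kawamura, Phys. Rev. Lett. **68**, 3785 (1992).

[2] D. X. Viet and H. Kawamura, Phys. Rev. B **80**, 064418 (2009); arXiv:0904.3699.

[3] L. A. Fernandez, V. Martin-Mayor, S. Perez-Gaviro, A. Tarancon and A. P. Young, Phys. Rev. B **80**, 024422 (2009); arXiv:0905.0322.

[4] M. Schwartz and A. P. Young, Europhys. Lett. **15**, 209 (1991).

[5] H. Kawamura and H. Yonehara, *Ordering of the Heisenberg spin glass in two dimensions*, arXiv:cond-mat/0308102.

[6] M. Weigel and M. J. P. Gingras, arXiv:cond-mat/0510614 and arXiv:0706.0227.

[7] G. Bracci Testasecca, J. Niedda, A. Coraggio, R. Moessner and A. Scardicchio, arXiv:2603.22077.

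[8] S. Chatterjee, *Spin glass phase at zero temperature in the Edwards–Anderson model*, arXiv:2301.04112.

[9] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint (2026), github.com/openai/math.

[10] J. Ding, F. Huang and P. Yang, *Exponential decay for the two-dimensional Heisenberg model*, arXiv:2611.04908.

[11] P. Contucci and C. Giardinà, *Perspectives on Spin Glasses* (Cambridge University Press, 2013).

[12] R. Connelly, Invent. Math. **66**, 11 (1982).

[13] L. Buhovsky, A. Logunov, E. Malinnikova and M. Sodin, Duke Math. J. **171**, 1349 (2022); J. Ding and C. K. Smart, Invent. Math. **219**, 467 (2020).

[14] A. C. D. van Enter, J. Stat. Phys. **48**, 943 (1987); M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[15] J. Villain, J. Phys. C **10**, 4793 (1977).

[16] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
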